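# Complex manifolds not deformable to their conjugates: an elementary construction

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Kharlamov and Kulikov that in each dimension $n\ge 2$ some compact complex manifold is not deformation equivalent to its conjugate. The example is $S\times\mathbb P^{n-2}$, where $S$ is a quotient by $(\mathbb Z/3)^2$ of the product of an explicit curve and an elliptic curve. The proof comes down to the fact that four triple coverings of $S$ have different first Betti numbers. Hypersurface sections give examples of general type on which no homeomorphism reverses the canonical class.

## 1. Introduction

Real algebraic geometry often proceeds by fixing a deformation class of complex manifolds and studying its real members. Such members need not exist. The purpose of this note is to show that elementary topology suffices to prove this in every dimension greater than one.

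All manifolds below are connected. The *conjugate* of a complex manifold $X=(M,J)$ is $\bar X=(M,-J)$. An *anti-automorphism* of $X$ is an isomorphism $X\to\bar X$, and a *real structure* is an anti-automorphism of order two. *Deformation equivalence* of compact complex manifolds is the equivalence relation generated by isomorphisms and by passing from one fibre to another in a proper holomorphic submersion onto a disc. The fibres are not required to be Kähler.

*Does every deformation class contain a manifold with a real structure, or at least with an anti-automorphism?* For curves it does. Kharlamov and Kulikov settled the remaining dimensions [KK2, Theorem 1.1].

**Theorem 1.1.** *For every $n\ge2$ there is a compact complex manifold $X$ of dimension $n$ that is not deformation equivalent to $\bar X$. In particular, no manifold deformation equivalent to $X$ has a real structure or an anti-automorphism.*

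The proof occupies Section 2 and the first half of Section 3. A few more lines (Proposition 3.3) give the stronger statement of [KK2, Corollary 3.13]:

*The manifold can be chosen projective, of general type, and such that no self-homeomorphism takes $c_1$ to $-c_1$.*

The original proof [KK1, KK2] starts from a ball quotient, constructed as a covering of the plane branched along nine lines, and determines its automorphisms and anti-automorphisms. The passage to higher dimensions uses Siu's rigidity theorem and the vanishing of the irregularity of this surface.

In dimension two there are other proofs. Catanese [Ca] uses free quotients of products of two curves of genus at least two. His argument combines a description of their moduli spaces with a triangle curve that has no anti-automorphism. Bauer, Catanese and Grunewald [BCG] found rigid examples of this kind. Among non-Kähler surfaces, inequivalent conjugate pairs already appear in the work of Inoue; see the account in [Mu, §1], and also [KT, Corollary 4.9].

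These proofs rest on rigidity, or on knowing all the members of a deformation class. Ours needs neither, and it treats all dimensions at once. We arrange that $H^1(X;\mathbb Z)$ has rank two and that every homeomorphism preserves its orientation. A deformation from $X$ to $\bar X$ would have to reverse that orientation. Apart from basic algebraic topology and the theory of coverings of curves, the only input is Ehresmann's theorem that a proper submersion onto a disc is a smoothly trivial bundle.

**Remarks.** Several ingredients have earlier sources. Our surface is built like the hyperelliptic surfaces of Bagnera and de Franchis, which were also the model for [Ca]. It is an elliptic surface of Euler number zero, and Friedman and Morgan study the deformation types of such surfaces through their fundamental groups [FM, Chapter II]. Obstructing deformations by the action of homeomorphisms on $c_1$ is an idea used in [KK2]. Serre [Se] distinguished Galois conjugate varieties by a lattice in the fundamental group of a quotient of a product. Marking the homology of a torus by topologically distinguishable subobjects is in the spirit of Voisin [V]. No result of these works is used below.

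Unlike the surfaces of [KK1], our examples are not rigid, and we do not describe their moduli spaces.

## 2. Principal example

Let $C$ be the smooth projective curve with function field $\mathbb C(x,u,v)$, where
$$u^3=x^2(x^2-1),\qquad v^3=x^2+1 .$$
The right-hand sides are multiplicatively independent modulo cubes, as their orders at $x=1$ and $x=i$ show. Hence $x:C\to\mathbb P^1$ is a Galois covering with group $G\cong(\mathbb Z/3)^2$, which multiplies $u$ and $v$ by cube roots of unity.

The group $G$ has exactly four subgroups $H_1,\dots,H_4$ of order three, namely the stabilizers of $v$, $u$, $uv$ and $uv^2$. Each $C/H_j$ is a cyclic triple covering of $\mathbb P^1$. By the Riemann–Hurwitz formula, such a covering with $r$ branch points has genus $r-2$.

| $j$ | equation of $C/H_j$ | branch points | genus |
|---|---|---|---|
| 1 | $y^3=x^2+1$ | $\pm i,\ \infty$ | 1 |
| 2 | $y^3=x^2(x^2-1)$ | $0,\ \pm1,\ \infty$ | 2 |
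| 3 | $y^3=x^2(x^2-1)(x^2+1)$ | $0,\ \pm1,\ \pm i$ | 3 |
| 4 | $y^3=x^2(x^2-1)(x^2+1)^2$ | $0,\ \pm1,\ \pm i,\ \infty$ | 4 |

In particular, $g(C)>1$.

Put $\Lambda=\mathbb Z+i\mathbb Z$, $E=\mathbb C/3\Lambda$ and $A=\mathbb C/\Lambda$. Identify $G$ with $\Lambda/3\Lambda$ by any isomorphism. Then $G$ acts freely on $E$ by translations, with quotient $A$. The diagonal action on $C\times E$ is therefore free, and
$$S=(C\times E)/G$$
is a smooth projective surface. The second projection induces a holomorphic fibre bundle $f:S\to A$ with fibre $C$.

**Proposition 2.1.** *The map $f_*$ identifies $H_1(S;\mathbb Z)/\mathrm{Tors}$ with $H_1(A;\mathbb Z)=\Lambda$. Every automorphism of $\pi_1(S)$ acts on this lattice with determinant $+1$.*

*Proof.* For a subgroup $H\subset G$ put $S_H=(C\times E)/H$. The rational cohomology of a quotient by a finite group is the invariant part of the cohomology, and translations act trivially on $H^1(E;\mathbb Q)$. So the Künneth formula gives
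$$b_1(S_H)=2+2g(C/H). \tag{1}$$
In particular $b_1(S)=2$. Since the fibre of $f$ is connected, $f_*:\pi_1(S)\to\Lambda$ is onto. This proves the first statement.

The covering $S_{H_j}\to S$ is the pull-back of $E/H_j\to A$ by $f$. Hence its group $\Gamma_j\subset\pi_1(S)$ is the preimage of $H_j$ under the epimorphism
$$\pi_1(S)\to\Lambda\to\Lambda/3\Lambda=G.$$
By (1) and the table, the abelianizations of $\Gamma_1,\dots,\Gamma_4$ have ranks $4,6,8,10$. These four groups are thus pairwise non-isomorphic.

Let $\theta$ be an automorphism of $\pi_1(S)$, and let $T\in GL(\Lambda)$ be the induced map. Modulo $3$, the map $T$ permutes the four lines $H_j$ of $\Lambda/3\Lambda$. If $T(H_j)=H_k$, then $\theta(\Gamma_j)=\Gamma_k$, and so $j=k$. A linear map that preserves every line is a scalar. Therefore $T\equiv\pm\mathrm{id}\pmod 3$ and $\det T\equiv1\pmod 3$. As $\det T=\pm1$, we get $\det T=1$. ∎

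## 3. Examples in all dimensions

We begin with a criterion that serves for both series of examples.

**Lemma 3.1.** *Let $X$ be a compact complex manifold of dimension $n$, and let $p:X\to S$ be a continuous map inducing an isomorphism of fundamental groups. Let $\eta\in H^2(X;\mathbb Z)$ be the pull-back by $f\circ p$ of the positive generator of $H^2(A;\mathbb Z)$. Write $c_1=c_1(X)$, and suppose that*
$$N=\langle\eta\, c_1^{\,n-1},[X]\rangle\ne0 .$$
*Then:*

(i) *every homeomorphism $h:X\to X$ with $h^*c_1=-c_1$ in $H^2(X;\mathbb Q)$ has degree $(-1)^{n-1}$;*

(ii) *$X$ is not deformation equivalent to $\bar X$, nor to any manifold with an anti-automorphism.*

*Proof.* (i) By Proposition 2.1, a positive basis of $H^1(A;\mathbb Z)$ pulls back to a basis $a,b$ of $H^1(X;\mathbb Z)=\mathrm{Hom}(\Lambda,\mathbb Z)$, and $h^*$ acts on this group with determinant $1$. Since $\eta=a\cup b$, it follows that $h^*\eta=\eta$. Hence
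$$(\deg h)\,N=\langle h^*(\eta\,c_1^{\,n-1}),[X]\rangle=(-1)^{n-1}N .$$

(ii) By Ehresmann's theorem, a proper holomorphic submersion onto a disc is smoothly trivial. The tangent bundles of its fibres are restrictions of one complex vector bundle, the vertical tangent bundle. So the resulting diffeomorphisms between fibres preserve the complex orientation and the first Chern class.

A chain of deformations from $X$ to $\bar X$ would thus give a diffeomorphism $h:X\to\bar X$ with these two properties. But $c_1(\bar X)=-c_1$ and $[\bar X]=(-1)^n[X]$. As a self-map of $X$, the map $h$ would then reverse $c_1$ and have degree $(-1)^n$, contrary to (i).

Finally, suppose that $X$ is deformation equivalent to some $Z$ with $Z\cong\bar Z$. Conjugating the families shows that $\bar X$ is deformation equivalent to $\bar Z$, hence to $X$. This has just been excluded. ∎

**Proposition 3.2.** *For every $n\ge2$, the manifold $X=S\times\mathbb P^{n-2}$ with its projection $p$ to $S$ satisfies the hypotheses of Lemma 3.1.*

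*Proof.* The factor $\mathbb P^{n-2}$ is simply connected. The class $\eta$ is Poincaré dual to a fibre $F=C\times\mathbb P^{n-2}$ of $f\circ p$, and the normal bundle of $F$ is trivial. Therefore
$$N=\langle c_1(F)^{n-1},[F]\rangle=\bigl(2-2g(C)\bigr)(n-1)^{n-1}\ne0 .\qquad ∎$$

This completes the proof of Theorem 1.1.

For examples of general type we add two classical facts. A general member of a very ample linear system on a projective manifold is smooth (Bertini). If the ambient manifold has dimension at least three, such a member is connected and its inclusion induces an isomorphism of fundamental groups (Lefschetz).

**Proposition 3.3.** *For every $n\ge2$ there is a projective manifold $Y$ of dimension $n$ with ample canonical class $K$ such that no homeomorphism $h:Y\to Y$ satisfies $h^*K=-K$ in $H^2(Y;\mathbb Q)$. The conclusions of Theorem 1.1 hold for $Y$.*

*Proof.* On $W=S\times\mathbb P^{n-1}$ choose a very ample divisor $L$ such that $K_W+L$ is ample, and take a smooth $Y\in|L|$. By adjunction, $K=(K_W+L)|_Y$ is ample. By the Lefschetz theorem, the projection $p:Y\to S$ induces an isomorphism of fundamental groups.

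In particular, the holomorphic map $f\circ p:Y\to A$ is not constant, so $\eta$ is the class of a nonzero effective divisor. Hence $\eta K^{n-1}>0$, and Lemma 3.1 applies to $Y$. By part (i), a homeomorphism reversing $K$ would have degree $(-1)^{n-1}$. Since $K^n>0$, it would also have degree $(-1)^n$, which is impossible. ∎

## 4. Applications

Two of the applications in [KK2] can be read off directly from $X=S\times\mathbb P^{n-2}$.

**A. Diffeomorphism does not imply deformation equivalence.** There is a diffeomorphism $X\to\bar X$ preserving the complex orientations. For even $n$ take the identity. For odd $n$ take the identity on $S$ and complex conjugation on $\mathbb P^{n-2}$. So in every dimension $n\ge2$, the manifolds $X$ and $\bar X$ are orientedly diffeomorphic and not deformation equivalent.

**B. Opposite symplectic structures.** Call two symplectic forms, or two almost complex structures, *equivalent* if they are related by a path of such structures followed by a diffeomorphism.

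**Proposition 4.1.** *Let $J$ be the complex structure of $X$, and let $\omega$ be a Kähler form. Then $J$ is not equivalent to $-J$, and $\omega$ is not equivalent to $-\omega$.*

*Proof.* The orientation and the first Chern class are constant along a path of either kind, and $-J$ is compatible with $-\omega$. An equivalence would therefore give a diffeomorphism of $X$ of degree $(-1)^n$ reversing $c_1$. Lemma 3.1(i) excludes this. ∎
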